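\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Positive codegree thresholds for hypergraph matchings:\\
every order, the extremal hypergraphs, and lower degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mycroft and Z\'arate-Guer\'en proved that a $k$-graph on $n$ vertices with no
isolated vertices and minimum positive codegree
$\delta^+\ge\frac{k-1}{k}n-(k-2)$ has a perfect matching, provided that
$k\mid n$ and $n$ is sufficiently large. We prove this for every $n$ divisible
by $k$. More generally, for all $n$ and $k$ there is a matching of size
$\min\{\lfloor n/k\rfloor,\lceil\delta^+/(k-1)\rceil\}$. This is best possible,
and for $k\ge3$ we characterise the hypergraphs that fail when the degree is
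one below the threshold. We also show that the threshold falls by a linear
amount in the absence of a large strongly independent set. If all such sets
have size at most $\alpha\le n/k$, then for $k\ge5$ and large $n$ the exact
threshold for a perfect matching is $\frac{k-2}{k}n+\alpha-(k-2)$ when
$2\alpha\le n/k+1$, and one less otherwise. Finally, we find the exact
threshold, in rainbow form, when every $t$-set lies in an edge, $t<k/2$ and
$n\ge 4k^3/(k-2t)$. All proofs are elementary switching arguments.
\end{abstract}

\section{Introduction}

A \emph{face} of a $k$-uniform hypergraph ($k$-graph) $H$ is a subset of an
edge. The \emph{minimum positive codegree} $\delta^+(H)$, introduced by Balogh,
Lemons and Palmer~\cite{BLP}, is the largest $d$ such that every face of size
$k-1$ lies in at least $d$ edges. Two vertices are \emph{adjacent}, or
\emph{neighbours}, if they form a face. A set is \emph{independent} if no two
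of its vertices are adjacent; such sets are often called strongly independent.
We write $\alpha(H)$ and $\nu(H)$ for the largest sizes of an independent set
and of a matching.

\paragraph{Previous results.}
Let $H$ have $n$ vertices, none isolated, where $k\mid n$. Halfpap and
Magnan~\cite{HM} conjectured that
\begin{equation}\label{eq:HM}
 \delta^+(H)\ge\frac{k-1}{k}\,n-(k-2)
\end{equation}
forces a perfect matching, and showed that this would be best possible. They
proved it for $k=3$. For general $k$ they proved that
$\delta^+(H)\ge\frac{k-1}{k}n+k^2$ suffices, a condition that can hold only if
$n>k^3$. Mycroft and Z\'arate-Guer\'en~\cite{MZ} proved that \eqref{eq:HM}
suffices for $n\ge n_0(k)$, using absorption, fractional matchings and the
Pippenger--Spencer theorem. Letzter and Ranganathan~\cite{LR} then showed,
again for large $n$, that a degree one larger than in \eqref{eq:HM} forces a
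tight Hamilton cycle, and explained how to adapt their proof to \eqref{eq:HM}
itself. To our knowledge these are the best results on the problem.

\paragraph{New results.}
Our first theorem removes the assumption that $n$ is large, and so proves the
conjecture in full. It also covers matchings of every size.

\begin{theorem}\label{thm:all}
Let $k\ge2$ and let $H$ be a $k$-graph on $n$ vertices with no isolated
vertices. If $k_1,\dots,k_s\in\{1,\dots,k\}$ satisfy
\[
 \sum_i k_i\le n\qquad\text{and}\qquad\sum_i(k_i-1)\le\delta^+(H)+k-2,
\]
then $H$ has pairwise disjoint faces of sizes $k_1,\dots,k_s$. In particular
\[
 \nu(H)\ge\min\left\{\Bigl\lfloor\frac nk\Bigr\rfloor,
 \Bigl\lceil\frac{\delta^+(H)}{k-1}\Bigr\rceil\right\},
\]
and \eqref{eq:HM} forces a perfect matching for every $n$ divisible by $k$.
\end{theorem}

The bound on $\nu(H)$ is attained for all $n$, $k$ and all possible values of
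$\delta^+(H)$. Next we determine exactly what happens one below the threshold.
Let $\mathbb P_6$ be the six-vertex triangulation of the projective plane,
that is, the $3$-graph on $\mathbb Z_5\cup\{\infty\}$ with edges
$\{\infty,i,i+1\}$ and $\{i,i+1,i+3\}$ for $i\in\mathbb Z_5$. It has
$\delta^+=2$ and contains exactly one triple from each complementary pair.

\begin{theorem}\label{thm:ext}
Let $k\ge3$, $s\ge2$ and $n\ge ks$. Let $H$ be a $k$-graph on $n$ vertices with
no isolated vertices and $\delta^+(H)\ge(k-1)(s-1)$. Then $\nu(H)<s$ if and
only if
\begin{enumerate}
\item[(i)] there is a set $B$ of $(k-1)s-1$ vertices such that
$V(H)\setminus B$ is independent, or
\item[(ii)] $k=3$, $s=2$ and $H\cong\mathbb P_6$.
\end{enumerate}
In particular, if $k\mid n$ and $\delta^+(H)\ge\frac{k-1}{k}n-(k-1)$, then $H$
has a perfect matching unless $\alpha(H)>n/k$ or $H\cong\mathbb P_6$.
\end{theorem}

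The condition $\alpha(H)\le n/k$ is necessary for a perfect matching, and it is
implied by \eqref{eq:HM}. For large $n$ we find the threshold as a function of
the independence number. It is up to $n/k$ lower than \eqref{eq:HM}.

\begin{theorem}\label{thm:alpha}
For every $k\ge3$ there is a constant $C$ with the following property. Let
$n=km$ and let $\alpha\in\{1,\dots,m\}$. Put $\varepsilon=0$ if
$2\alpha\le m+1$, and $\varepsilon=1$ otherwise. If $H$ is a $k$-graph on $n$
vertices with no isolated vertices, $\alpha(H)\le\alpha$, and
\[
 \delta^+(H)\ge\max\left\{\frac{k-2}{k}\,n+\alpha-(k-2)-\varepsilon,\
 \frac n2+C\right\},
\]
then $H$ has a perfect matching.
\end{theorem}

The first term is best possible for every $\alpha$, and the second is best
possible up to the value of $C$. For $k\ge5$ and large $n$ the first term is
always the larger, so the theorem gives the exact threshold for every $\alpha$.

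Our last theorem lowers the leading constant further when all small sets are
faces. It holds in rainbow form.

\begin{theorem}\label{thm:t}
Let $1\le t<k$ and $n=km$. Let $H_1,\dots,H_m$ be $k$-graphs on the same $n$
vertices. Suppose that, for each $i$, every $t$-set is a face of $H_i$ and
\[
 \delta^+(H_i)\ge\max\left\{\frac{k-t}{k}\,n-(k-t-1),\ \frac{n+3k^2}{2}\right\}.
\]
Then there are pairwise disjoint edges $e_1\in H_1,\dots,e_m\in H_m$.
\end{theorem}

If $t<k/2$ and $n\ge4k^3/(k-2t)$, then the first term is the larger, and it is
best possible even when all $H_i$ are equal. The case $t=1$ shows that
\eqref{eq:HM} forces a rainbow perfect matching for $k\ge3$ and $n\ge12k^2$.
The case $t=k-1$ concerns the ordinary minimum codegree; there, for large $n$,
the exact threshold is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS},
and its rainbow form to Lu, Wang and Yu~\cite{LWY}. For a single hypergraph, an
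asymptotic form of Theorem~\ref{thm:t} can also be deduced from the theory of
Keevash and Mycroft~\cite{KM}.

Sections~\ref{sec:marks} and~\ref{sec:ext} prove Theorems~\ref{thm:all}
and~\ref{thm:ext}. Sections~\ref{sec:repair} and~\ref{sec:alpha} prove
Theorems~\ref{thm:t} and~\ref{thm:alpha} by a separate argument. The
constructions showing sharpness are in Section~\ref{sec:sharp}.

\paragraph{Notation.}
The vertex set is always $V$. We write $S+x=S\cup\{x\}$ and
$S-x=S\setminus\{x\}$. A face $S$ \emph{accepts} a vertex $x\notin S$ if $S+x$
is a face, and otherwise it \emph{blocks} $x$. We use the degree condition only
through the following observation (compare \cite[Proposition~1.3]{MZ}).

\begin{lemma}\label{lem:deg}
A face $S$ with $|S|<k$ blocks at most $n-k+1-\delta^+(H)$ vertices.
Equivalently, it accepts at least $\delta^+(H)+k-1-|S|$ vertices.
\end{lemma}

\begin{proof}
Extend $S$ to a face $S'$ of size $k-1$. Every vertex blocked by $S$ lies
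outside $S'$ and is blocked by $S'$. Of the $n-k+1$ vertices outside $S'$, at
least $\delta^+(H)$ are accepted by $S'$.
\end{proof}

\section{Marked configurations and the proof of Theorem~\ref{thm:all}}
\label{sec:marks}

Let $H$ have no isolated vertices, and fix $k_1,\dots,k_s\in\{2,\dots,k\}$ with
$\sum k_i\le n$. A \emph{solution} is a family of disjoint faces of these
sizes. Suppose that there is no solution.

A \emph{configuration} consists of disjoint faces $E_1,\dots,E_s$, called
\emph{boxes}, such that $|E_h|=k_h-1$ for one index $h$ and $|E_i|=k_i$ for all
$i\ne h$. The box $F=E_h$ is the \emph{hole}, and the other boxes are
\emph{full}. Let $Z$ be the union of the full boxes and let $U$ be the set of
vertices in no box. Note that $U\neq\emptyset$.

A \emph{mark} for the box $E_i$ is a face $Q$ such that
\[
 Q\subseteq E_i\cup U,\qquad Q\cap U\ne\emptyset,\qquad |Q|\le k_i .
\]
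Thus a mark is a partly built replacement for the box. Every singleton in $U$
is a mark. In a \emph{marked configuration} every box $E$, including the hole,
has two marks $Q_1(E)$ and $Q_2(E)$. These may be equal, and marks of different
boxes may intersect in $U$. For $x\in E$ let $\mu(x)$ be the number of
$c\in\{1,2\}$ with $x\in Q_c(E)$. The \emph{score} is the pair
\[
 \Bigl(\ \bigl|\{x\in V\setminus U:\mu(x)\ge1\}\bigr|,\quad
 \sum_E\bigl(|Q_1(E)|+|Q_2(E)|\bigr)\ \Bigr).
\]
A marked configuration is \emph{optimal} if its score is lexicographically
maximum over all choices of $h$, the boxes and the marks.

Write $P_c=Q_c(F)$ for the marks of the hole. Give each $x\in Z$ the weight
\[
 w(x)=2\cdot\mathbf 1[F\text{ blocks }x]+\mathbf 1[P_1\text{ blocks }x]
 +\mathbf 1[P_2\text{ blocks }x],
\]
and put $w(X)=\sum_{x\in X}w(x)$.

Suppose that $F$ accepts a vertex $x$ of a full box $E$. To \emph{shift} $x$,
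we move it from $E$ to $F$, delete it from the marks of $E$, and add it to each
$P_c$ that accepts it. We have $|P_c|<k_h$, since otherwise $P_c$ and the full
boxes would form a solution. So the result is a marked configuration, with hole
$E-x$ and the same set $U$. Call $x\in Z$ \emph{neutral} if $F$ accepts $x$ and
$w(x)=2-\mu(x)$.

\begin{lemma}\label{lem:opt}
Consider an optimal marked configuration.
\begin{enumerate}
\item[(a)] Each of $F,P_1,P_2$ has size at most $k_h-1$ and accepts only
vertices of $Z$.
\item[(b)] Every $x\in Z$ has $w(x)\ge2-\mu(x)$. Shifting a neutral vertex
gives another optimal marked configuration.
\end{enumerate}
Let $E$ be a full box, and put $Y_c=E\setminus Q_c(E)$ for $c=1,2$.
\begin{enumerate}
\item[(c)] The set $Y_c$ is nonempty. If $|Q_c(E)|<|E|$, then $|Y_c|\ge2$. If
$|Q_c(E)|=|E|$, then $F$ blocks every vertex of $Y_c$.
\item[(d)] Suppose $Y_c=\{y\}$. If $y$ has a neighbour in $U$, then
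$y\notin Y_{3-c}$. Otherwise $w(y)=4$.
\item[(e)] $w(E)\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sizes were noted above. If $F$ accepted a vertex of $U$, we would have
a solution. If $P_c$ accepted a vertex of $F\cup U$, adding it to $P_c$ would
increase the score.

(b) If $F$ blocks $x$, then $w(x)\ge2$. Otherwise shift $x$. This changes
$\mu(x)$ to $2-w(x)$, and no other vertex enters or leaves a mark. So the score
increases if $2-w(x)>\mu(x)$, and is unchanged if $2-w(x)=\mu(x)$.

(c) The first two statements hold because $Q_c(E)$ meets $U$. If
$|Q_c(E)|=|E|$ and $F$ accepts $y\in Y_c$, then replacing $F$ and $E$ by $F+y$
and $Q_c(E)$ gives a solution.

(d) Suppose that $y$ is adjacent to $u\in U$ and that $y\in Y_{3-c}$, so
$\mu(y)=0$. Replace $Q_{3-c}(E)$ by $\{y,u\}$. Now every vertex of $E$ lies in
a mark, so the first coordinate of the score has increased, a contradiction. If
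$y$ has no neighbour in $U$, then $P_1$ and $P_2$ block $y$ because they meet
$U$, and $F$ blocks $y$ by~(c).

(e) If $|Y_1|,|Y_2|\ge2$, then (b) gives $w(E)\ge|Y_1|+|Y_2|\ge4$. So we may
assume that $Y_1=\{y\}$, and then $w(y)\ge2$ by (c). By (d) we may assume that
$y\notin Y_2$. Finally $w(Y_2)\ge2$, by (b) if $|Y_2|\ge2$ and by (c) if
$|Y_2|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We use induction on $\sum k_i$, the case $s=0$ being trivial. If some $k_i=1$,
find the other faces by induction and add any unused vertex as a singleton. So
assume that all $k_i\ge2$ and that there is no solution. The induction
hypothesis, with $k_1-1$ in place of $k_1$, gives a configuration. Take an
optimal marked configuration.

By Lemmas~\ref{lem:deg} and~\ref{lem:opt}(a), each of $F,P_1,P_2$ accepts at
least
\[
 \delta^+(H)+k-k_h\ \ge\ 1+\sum_{i\ne h}(k_i-1)\ =\ |Z|-(s-2)
\]
vertices of $Z$, and so blocks at most $s-2$ vertices of $Z$. Hence
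$w(Z)\le4(s-2)$. But there are $s-1$ full boxes, so Lemma~\ref{lem:opt}(e)
gives $w(Z)\ge4(s-1)$, a contradiction.

For the bound on $\nu(H)$, take all $k_i=k$ and note that
$s(k-1)\le\delta^+(H)+k-2$ if and only if $s\le\lceil\delta^+(H)/(k-1)\rceil$.
\end{proof}

The proof is algorithmic. It increases the score in only three ways: by
enlarging a mark of the hole, by a shift, or by replacing a mark with a pair.
The score takes $O(n^2)$ values, and the induction has at most $n$ stages. So
the faces can be found with $O(n^5)$ tests of whether a given set is a face,
uniformly in $k$.

\section{Proof of Theorem~\ref{thm:ext}}\label{sec:ext}

In case (i) every edge has at least $k-1$ vertices in $B$, and in case (ii) no
two edges are disjoint. So in both cases $\nu(H)<s$.

Conversely, suppose that $\nu(H)<s$. We use Section~\ref{sec:marks} with
$k_1=\dots=k_s=k$. A configuration exists by Theorem~\ref{thm:all}, because
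$s(k-1)-1\le\delta^+(H)+k-2$. For brevity, call an optimal marked configuration
a \emph{state}. In any state $|Z|=k(s-1)$. By Lemmas~\ref{lem:deg}
and~\ref{lem:opt}(a), each $G\in\{F,P_1,P_2\}$ blocks at most
$(s-1)-(k-1-|G|)$ vertices of $Z$. Comparing with Lemma~\ref{lem:opt}(e), we
find that in every state
\begin{equation}\label{eq:tight}
\begin{gathered}
 |P_1|=|P_2|=k-1,\qquad F\text{ blocks exactly $s-1$ vertices of }Z,\\
 w(E)=4\text{ for every full box }E.
\end{gathered}
\end{equation}
Shifting a neutral vertex gives a state, in which the marks of the new hole
must have size $k-1$. Therefore
\begin{equation}\label{eq:neutral}
 \text{every mark that contains a neutral vertex has size }k.
\end{equation}

\paragraph{The two types of full box.}
Let $E$ be a full box of a state, with marks $Q_c=Q_c(E)$. Suppose that both
marks have size less than $k$. Then $|Y_1|,|Y_2|\ge2$, so $w(E)=4$ forces
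$|Y_1|=|Y_2|=2$ and $w=2-\mu$ throughout $E$. As $k\ge3$, there is a vertex
$x\in E\cap Q_1$. It has $w(x)\le1$, so it is accepted by $F$ and is neutral.
This contradicts \eqref{eq:neutral}.

So every full box has a mark of size $k$, and by Lemma~\ref{lem:opt}(c) it
contains a vertex blocked by $F$. By \eqref{eq:tight} it contains exactly one
such vertex, say $y$. Hence $Y_c=\{y\}$ whenever $|Q_c|=k$. Assume that
$|Q_1|=k$.

If $y$ has no neighbour in $U$, then $w(y)=4$. All other vertices of $E$ then
have $w=0$ and $\mu=2$, so they are neutral, and $|Q_2|=k$ by
\eqref{eq:neutral}.

If $y$ has a neighbour in $U$, then $y\notin Y_2$, so $|Q_2|<k$ and
$|Y_2|\ge2$. Now $w(E)=4$ forces $Y_2=\{z,z'\}$, $w(y)=2$ and $w(z)=w(z')=1$.
Any further vertex of $E$ would be a neutral vertex of $Q_2$, contrary to
\eqref{eq:neutral}.

Thus every full box has one of two types, distinguished by the sizes of its
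marks.
\begin{description}
\item[Type I.] Each mark consists of $E-y$ and one vertex of $U$. The vertex
$y$ has no neighbour in $U$. All vertices of $E-y$ are neutral, with
weight~$0$.
\item[Type II.] Here $k=3$ and $E=\{y,z,z'\}$, and the marks are $\{z,z',u\}$
and $\{y,u'\}$ with $u,u'\in U$. Both $P_1$ and $P_2$ accept $y$. The vertices
$z,z'$ are neutral, with weight~$1$.
\end{description}

\paragraph{Case 1: some state has a box $E$ of type I.}
Shifting $x\in E-y$ produces a full box $F+x$ with two marks of size $k$, which
is therefore of type I. Hence $P_1\cap F=P_2\cap F=F-y_0$ for some $y_0\in F$
with no neighbour in $U$. So replacing $P_2$ by $P_1$ in the original state
preserves the score. After this replacement all weights are even, so no box has
type II. We have shown that if one full box of a state has type I, then all
do.

Let $Y$ consist of $y_0$ and the vertices $y$ of the full boxes, and let
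$B=V\setminus(U\cup Y)$. Then $|Y|=s$ and $|B|=(k-1)s-1$. Any vertex of $B$ in
a full box can be shifted. The result is again a state in which all full boxes
have type I, with the same sets $U$, $Y$ and $B$.

Let $y\in Y$ and $R\subseteq B$ with $|R|=k-1$. Such shifts can make $R+y$ a
box, as follows. If the box containing $y$ is the hole, first shift any vertex
of $B$ into it. Then, as long as this box differs from $R+y$, shift a vertex of
$B\setminus R$ out of it and shift a missing vertex of $R$ into it. Looking at
the resulting box and its marks, we conclude that
\begin{equation}\label{eq:complete}
 R+y\text{ is an edge for every }y\in Y,\qquad
 R+u\text{ is an edge for some }u\in U.
\end{equation}

Suppose that an edge $e$ has at least two vertices outside $B$. If
$|e\cap Y|\le1$, then $e$ misses at least $s-1$ vertices of $Y$ and at least
$(k-1)(s-1)$ vertices of $B$. By \eqref{eq:complete} it extends to a matching
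of size $s$, a contradiction.

So two vertices $y,y'\in Y$ are adjacent. A face of size less than $k$
containing $y,y'$ accepts at least $(k-1)(s-1)>s-2$ vertices, none of them in
$U$, so it accepts a vertex of $B$. Hence some edge consists of $y$, $y'$ and
$k-2$ vertices of $B$. Split the rest of $B$ into $s-1$ sets of size $k-1$.
Using \eqref{eq:complete}, complete $s-2$ of them to edges with the remaining
vertices of $Y$, and the last with a vertex of $U$. This is again a matching of
size $s$. Therefore $V\setminus B$ is independent, and (i) holds.

\paragraph{Case 2: all full boxes of all states have type II.}
Then $k=3$. Take a state and a full box $E=\{y,z,z'\}$ with larger mark
$\{z,z',u\}$. Shifting $z$ produces a box $F+z$ of type II. It follows that
$F=\{f_1,f_2\}$ and $P_c=\{f_c,u_c\}$ with $u_c\in U$.

Since $P_c$ accepts $y$, the triple $\{f_c,u_c,y\}$ is an edge. It must meet
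$\{z,z',u\}$, as otherwise these two edges and the other full boxes would form
a matching of size $s$. So $u_c=u$. In the mark $P_c$ we could replace $u_c$ by
any neighbour of $f_c$ in $U$ without changing the score. Hence $u$ is the only
neighbour in $U$ of either vertex of the hole.

Apply this after shifting $z$, and after shifting $z'$. In both cases the
larger mark of the new full box contains $u$, so $u$ is also the only neighbour
in $U$ of each of $y,z,z'$. As $E$ was arbitrary and $u$ is determined by
$f_1$, no vertex of $U-u$ has a neighbour outside $U$. An edge through such a
vertex would lie inside $U$ and give a matching of size $s$. Since $H$ has no
isolated vertices, $U=\{u\}$.

Let $L$ be the graph of all pairs $xx'$ such that $\{x,x',u\}$ is an edge of
$H$. In every state the hole is a non-edge of $L$, and every full box has the
following two properties.
\begin{itemize}
\item It spans exactly one edge of $L$, namely $zz'$. (If $yz$ or $yz'$ were in
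$L$, we could enlarge the mark $\{y,u\}$.)
\item In $L$, its vertex $y$ is joined to both vertices of the hole, and each
of $z,z'$ is joined to exactly one.
\end{itemize}
Say $zf_1\in L$. After shifting $z$, the box $\{f_1,f_2,z\}$ spans the edge
$zf_1$ and the hole is $\{y,z'\}$, so $f_2z'\in L$. Thus $L$ induces the
$5$-cycle $f_1zz'f_2y$ on $F\cup E$.

By shifting $z$ or $z'$ we can replace the hole by either of the two non-edges
of this cycle that are disjoint from it. Repeating this, all five non-edges
occur as holes, while the boxes outside $F\cup E$ stay fixed. If there were
such a box, an end of its edge of $L$ would be joined to exactly one end of
each of the five non-edges. This is impossible, because the non-edges form an
odd cycle.

Hence $s=2$ and $V=F\cup E\cup\{u\}$. Now $H$ contains the five triples formed
by $u$ and an edge of the cycle. It also contains the complements in $F\cup E$
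of the five non-edges, since these occur as full boxes. These ten triples form
a copy of $\mathbb P_6$, and every other triple is disjoint from one of them.
So $H\cong\mathbb P_6$.\qed

\section{Local repairs and the proof of Theorem~\ref{thm:t}}\label{sec:repair}

The lemmas of this section serve for both Theorems~\ref{thm:alpha}
and~\ref{thm:t}. For Theorem~\ref{thm:alpha} put $H_1=\dots=H_m=H$. A
\emph{packing} is a sequence of disjoint, possibly empty, \emph{parts}
$G_1,\dots,G_m$, where $G_i$ is a face of $H_i$. For $G_i$ and its subsets, the
words ``accepts'' and ``blocks'' refer to $H_i$. Both theorems assert that some
packing covers $V$.

\begin{lemma}\label{lem:near}
If Theorem~\ref{thm:alpha} or Theorem~\ref{thm:t} has a counterexample, then it
has one with the same parameters in which some packing covers all vertices but
one.
\end{lemma}

\begin{proof}
For $X\subseteq V$ let $H_i^X$ consist of all $k$-sets $e$ such that $e\cap X$
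is a face of $H_i$. Its faces are exactly the sets $S$ with $|S|\le k$ for
which $S\cap X$ is a face of $H_i$. Indeed, such a set extends to an edge of
$H_i^X$ by adding vertices from an edge of $H_i$ containing $S\cap X$.

If $|S|<k$ and $S$ blocks $x$ in $H_i^X$, then $S\cap X$ blocks $x$ in $H_i$.
So $\delta^+(H_i^X)\ge\delta^+(H_i)$ by Lemma~\ref{lem:deg}. As
$H_i^X\supseteq H_i$, all the hypotheses pass to the $k$-graphs $H_i^X$.

Now $H_i^V=H_i$ and $H_i^\emptyset$ is complete. Take a minimal $X$ for which
the $H_i^X$ form a counterexample, and let $v\in X$. Some packing for the
$H_i^{X-v}$ covers $V$. Deleting $v$ from it gives a packing for the $H_i^X$.
\end{proof}

Fix such a counterexample. After relabelling, it has a packing
$E_1,\dots,E_m$ that misses only the vertex $v$ and has $|E_m|=k-1$. From now
on \emph{box} means one of these fixed sets. The boxes $E_1,\dots,E_{m-1}$ are
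\emph{full}, and their union $Z$ has size $n-k$. Put
\[
 b=n-k+1-\min_i\delta^+(H_i)\ge0 .
\]
By Lemma~\ref{lem:deg}, every face of size less than $k$ blocks at most $b$
vertices.

The plan is to find vertices that are easy to put back, and to remove a few of
them to make room for $v$. For $x\in V$, let $D(x)$ be the set of vertices that
$x$ can replace:
\[
 D(x)=\{y:\ \text{for some $i<m$, we have $y\in E_i$, $x\notin E_i$ and
 $E_i-y+x\in H_i$}\}.
\]
Averaging over such replacements is an idea used for graphs by Joos and
Kim~\cite{JK}. Note that
\begin{equation}\label{eq:D}
 \text{each $y\in Z$ lies in $D(x)$ for all but at most $b+k$ vertices $x$.}
\end{equation}
Given a positive integer $q$, define
\[
 R_0=\{x:|D(x)|>b+kq\},\qquad R_{j+1}=R_j\cup\{x:|D(x)\cap R_j|>kq\}.
\]
The \emph{cost} of a vertex $x$ is $1+\min\{j:x\in R_j\}$, or $\infty$ if $x$
lies in no $R_j$. For a packing $G_1,\dots,G_m$, call the box $E_i$
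\emph{unchanged} if $i<m$ and $G_i=E_i$, and \emph{changed} otherwise. The
\emph{cost} of the packing is the number of changed boxes plus the total cost
of the uncovered vertices.

\begin{lemma}\label{lem:cost}
No packing has cost at most $q$.
\end{lemma}

\begin{proof}
Suppose otherwise. Among the packings of cost at most $q$, choose one that
minimises the total cost of the uncovered vertices. As we have a
counterexample, some vertex $x$ is uncovered. Let its cost be $j+1$. The
changed boxes contain at most $kq$ vertices.

If $j\ge1$, then some $y\in D(x)\cap R_{j-1}$ lies in an unchanged box. Replace
$y$ by $x$, leaving $y$ uncovered.

If $j=0$, take a part $G_i$ of size less than $k$; the box $E_i$ is already
changed. Since $G_i$ blocks at most $b$ vertices and $|D(x)|>b+kq$, some
$y\in D(x)$ lies in an unchanged box and is accepted by $G_i$. Replace $y$ by
$x$, and add $y$ to $G_i$.

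In both cases the number of changed boxes increases by at most one, and the
total cost of the uncovered vertices decreases by at least one. This
contradicts our choice.
\end{proof}

\begin{lemma}\label{lem:good}
If $h$ is a positive integer and $n-2b>k(q+h+1)$, then at least $h$ full boxes
meet $R_0$.
\end{lemma}

\begin{proof}
Otherwise $|R_0|\le k(h-1)+|V\setminus Z|=kh<n$. Take a set of exactly $kh$
vertices containing $R_0$. Bound $|D(x)|$ by $n-k$ on this set and by $b+kq$
outside it. With \eqref{eq:D} this gives
\[
 (n-k)(n-k-b)\le\sum_{x\in V}|D(x)|\le kh(n-k)+(n-kh)(b+kq)
 \le(n-k)(kh+b+kq).
\]
Hence $n-2b\le k(q+h+1)$, a contradiction.
\end{proof}

The next proof distributes the vertices of one part among several others. Steps
of this kind appear in \cite{RRS} and \cite{HM}.

\begin{proof}[Proof of Theorem~\ref{thm:t}]
The degree condition gives $b\le t(m-1)$ and $n-2b>3k^2$. Take $q=2k$. By
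Lemma~\ref{lem:good} with $h=k-1$, we can delete one vertex of $R_0$ from each
of $k-1$ full boxes. The resulting packing has exactly $k$ parts of size $k-1$,
which we call \emph{short}. Its other parts have size $k$.

If a short part accepted $v$, adding $v$ to it would give a packing of cost at
most $k+(k-1)$, contrary to Lemma~\ref{lem:cost}. So each short part blocks
$v$, and therefore blocks fewer than $t(m-1)$ covered vertices. In total there
are fewer than $tk(m-1)$ pairs consisting of a short part and a covered vertex
that it blocks. The sizes of the parts sum to $k(m-1)$. Hence there is a part
$G$, of size $r\in\{k-1,k\}$, whose vertices occur in fewer than $tr$ of these
pairs.

Whether or not $G$ is short, there are exactly $r$ short parts other than $G$.
Join each of them to the vertices of $G$ that it accepts. This subgraph of
$K_{r,r}$ has more than $r(r-t)$ edges. Since $K_{r,r}$ decomposes into $r$
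perfect matchings, the subgraph has a matching of size $r-t+1$.

Move the matched vertices of $G$ into the corresponding short parts. Only $t-1$
vertices remain in $G$, and every $t$-set is a face, so we can add $v$ to them.
The resulting packing has at most $k+1$ changed boxes, and $k-1$ uncovered
vertices of cost $1$ each. Its cost is at most $2k=q$, contrary to
Lemma~\ref{lem:cost}.
\end{proof}

\section{Proof of Theorem~\ref{thm:alpha}}\label{sec:alpha}

We keep the notation of Section~\ref{sec:repair}, with all $H_i=H$ and
$q=16k+5$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$, and
not on $C$. We take $C$ large. Then $m$ is large too, since
$n\ge\delta^+(H)\ge n/2+C$. The degree condition gives
\begin{equation}\label{eq:b}
 b\le2m-\alpha-1+\varepsilon\qquad\text{and}\qquad b+k\le n/2-C+1 .
\end{equation}

Let $\rho_j=|R_j\cap Z|$. Count the pairs $(x,y)$ with $x\notin R_{j+1}$ and
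$y\in(R_j\cap Z)\setminus D(x)$. By \eqref{eq:D} and the definition of
$R_{j+1}$,
\[
 |V\setminus R_{j+1}|\,(\rho_j-kq)\le(b+k)\rho_j .
\]
As $C$ is large, Lemma~\ref{lem:good} applies with $h=5kq$ and gives
$\rho_0\ge5kq$. Hence $|V\setminus R_1|\le\frac54(b+k)\le5n/8$. Then
$\rho_1\ge3n/8-k$, and so
\begin{equation}\label{eq:R2}
 |V\setminus R_2|\le(b+k)\Bigl(1+\frac{kq}{\rho_1-kq}\Bigr)=b+O(1).
\end{equation}

Let $T=V\setminus R_3$, and call its vertices \emph{hard}. All other vertices
have cost at most $4$. The vertex $v$ is hard, since otherwise the packing
$E_1,\dots,E_m$ would have cost at most $5$. Moreover:
\begin{quote}
$(\dagger)$\quad For $1\le r\le4$, the hard vertices of any $r$ boxes, together
with $v$, cannot be partitioned into $r$ faces.
\end{quote}
Indeed, replacing the $r$ boxes by such faces would give a packing with at most
$5$ changed boxes and at most $4k$ uncovered vertices, none of them hard. Its
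cost would be at most $q$.

By $(\dagger)$ with $r=1$, every box contains a hard vertex. Call a box
\emph{single}, \emph{double} or \emph{large} if it has one, two, or at least
three hard vertices. Let $\ell$ be the number of large boxes, and let $I$
consist of $v$ and the hard vertices of the single boxes. The set $I$ is
independent. Indeed, a face $\{v,y\}\subseteq I$ would contradict $(\dagger)$
with $r=1$, and a face $\{y,y'\}\subseteq I-v$, together with $\{v\}$, would
contradict it with $r=2$. So $|I|\le\alpha$. There are $|I|-1$ single boxes, so
by \eqref{eq:b},
\begin{equation}\label{eq:T}
 |T|\ \ge\ 2m+2-|I|+\ell\ \ge\ b+3-\varepsilon+(\alpha-|I|)+\ell .
\end{equation}

\paragraph{Case 1: $|T|\le b+2$.}
By \eqref{eq:T} we have $\varepsilon=1$, $|T|=b+2$, $|I|=\alpha$ and $\ell=0$.
Let $y\in I$. The face $\{y\}$ blocks at most $b$ vertices, so $y$ has a
neighbour $z\in T$. As $I$ is independent, $z$ lies in a double box. Let $z'$
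be the other hard vertex of that box.

No $y'\in I-y$ is adjacent to $z'$. Otherwise the faces $\{y,z\}$ and
$\{y',z'\}$, together with $\{v\}$ if $v\notin\{y,y'\}$, would contradict
$(\dagger)$. Since $|I|=\alpha$, the set $I+z'$ is not independent, so $y$ is
adjacent to $z'$. Exchanging the roles of $z$ and $z'$, we see that no
$y'\in I-y$ is adjacent to $z$ either.

Thus distinct vertices of $I$ give distinct double boxes. There are
$m-\alpha+1$ double boxes, so $2\alpha\le m+1$. This contradicts
$\varepsilon=1$.

\paragraph{Case 2: $|T|\ge b+3$.}
As $T\subseteq V\setminus R_2$, inequalities \eqref{eq:R2} and \eqref{eq:T}
give
\begin{equation}\label{eq:small}
 |R_3\setminus R_2|=O(1),\qquad\ell=O(1),\qquad\alpha-|I|=O(1).
\end{equation}
Call a box \emph{usable} if it is full, is single or double, and meets $R_2$.
Since $k\ge3$, every full box that is single or double meets $R_3$. So all but
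$O(1)$ boxes are usable.

For each usable box $E$ choose $g\in E\cap R_2$. Since
$|T\setminus E|\ge b+1$, the face $E-g$ accepts some vertex
$z(E)\in T\setminus E$. In particular,
\begin{equation}\label{eq:z}
 (E\cap T)+z(E)\text{ is a face.}
\end{equation}
We have $g\in D(z(E))\cap R_2$ and $z(E)\notin R_3$. So each vertex equals
$z(E)$ for at most $kq$ boxes $E$. By \eqref{eq:z} and $(\dagger)$, the vertex
$z(E)$ is neither $v$ nor the hard vertex of a single box. It therefore lies in
a double or large box $\varphi(E)\ne E$. Each box has at most $k^2q$ preimages
under $\varphi$.

It follows that the image of $\varphi$ has size $\Omega(m)$, so there are
$\Omega(m)$ double boxes. All but $O(1)$ of the double boxes $E$ are usable and
have $\varphi(E)$ double. Each box lies in $O(1)$ of the corresponding pairs
$(E,\varphi(E))$. So we can greedily select $\Omega(m)$ of these pairs with no
box in common. For each selected pair, take the hard vertex of $\varphi(E)$
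other than $z(E)$. Add all these vertices to $I$, and call the resulting set
$I'$.

We claim that $I'$ is independent. Each $y\in I'-v$ comes with a group of $r_y$
boxes: its single box ($r_y=1$) or its selected pair ($r_y=2$). These groups
are disjoint. By \eqref{eq:z}, the hard vertices of the group other than $y$
can be partitioned into $r_y-1$ faces. If $y$ were adjacent to $v$, these faces
and $\{y,v\}$ would contradict $(\dagger)$. If $y,y'\in I'-v$ were adjacent,
then their $r_y+r_{y'}-2$ faces, together with $\{y,y'\}$ and $\{v\}$, would
contradict $(\dagger)$. This proves the claim.

Thus $\alpha\ge|I'|=|I|+\Omega(m)$, which contradicts \eqref{eq:small} for
large $m$.\qed

\section{Sharpness}\label{sec:sharp}

\paragraph{Theorem~\ref{thm:all}.}
We use the construction of Halfpap and Magnan~\cite{HM}. Given
$1\le d\le n-k+1$, take a set $B$ of $d+k-2$ vertices, and let the edges be all
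$k$-sets with at most one vertex outside $B$. There are no isolated vertices,
$\delta^+=d$, and $\nu\le\lfloor|B|/(k-1)\rfloor=\lceil d/(k-1)\rceil$.

\paragraph{Theorem~\ref{thm:alpha}.}
Let $m\ge3$. Take a set $A$ of $2m+2-\alpha$ vertices, and partition it into
sets $A_1,\dots,A_\alpha$ of odd size. If $\varepsilon=0$, then
$|A|\ge3\alpha$, and we choose all $|A_i|\ge3$. Let the edges be the $k$-sets
whose intersection with $A$ has at most two vertices and lies inside one $A_i$.

Since $|V\setminus A|\ge k-1$, there are no isolated vertices, and the
independence number is $\alpha$. Covering $A$ requires
$\sum_i(|A_i|+1)/2=m+1$ edges, so there is no perfect matching. A face of size
$k-1$ blocks no vertices if it misses $A$, blocks $|A|-|A_i|$ vertices if it
has one vertex in $A_i$, and blocks $|A|-2$ vertices if it has two. So it
blocks at most $|A|-2+\varepsilon$ vertices, and
\[
 \delta^+\ge\frac{k-2}{k}\,n+\alpha-(k-2)-\varepsilon-1 .
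\]
This is one less than the first term in Theorem~\ref{thm:alpha}.

For the second term, there are $k$-graphs with no perfect matching in which
every $(k-1)$-set lies in at least $n/2-k$ edges~\cite{RRS}. For large $n$
these have no isolated vertices and have independence number $1$.

\paragraph{Theorem~\ref{thm:t}.}
We use a standard space barrier (see~\cite{KM}). Let $m\ge2$, take a set $A$ of
$tm+1$ vertices, and let the edges be all $k$-sets with at most $t$ vertices in
$A$. Every $t$-set is a face and $\delta^+=\frac{k-t}{k}n-(k-t)$, but $m$ edges
cannot cover $A$.

\end{document}
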